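\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Mean field type control with congestion:\\ regularity and formation of vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the optimality system of mean field type control for the Hamiltonian $-|p|^\beta/m^\alpha+\ell(x,m)$, on an arbitrary time horizon. A unique weak solution exists for every $\beta>1$ and every power growth of $\ell$. If $\beta=2$, the value function and $m^\alpha$ are Lipschitz continuous in space, in any dimension, and the solution is classical where $m>0$. If $\beta<2$, the density is H\"older continuous under a growth condition which is void in dimensions one and two. Vacuum cannot be excluded: for all the exponents, a uniform density may vanish on an open set in finite time despite the diffusion. Hence classical solutions do not exist in general.
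\end{abstract}

\section{Introduction}

There are two standard descriptions of a large population of indistinguishable agents who control their own stochastic dynamics. If the agents compete, one obtains the mean field games (MFG) of J-M. Lasry and P-L. Lions \cite{LL}. If they all apply a feedback chosen to minimize the average cost, one obtains mean field type control, see \cite{BFY}. Either way, a backward Bellman equation for a value function $u$ is coupled with a forward Fokker-Planck equation for the density $m$. Congestion, introduced in \cite{PLL}, makes motion more expensive in crowded regions. In the usual model, the Hamiltonian contains the term $|Du|^\beta/m^\alpha$, which is singular where $m$ vanishes.

For mean field type control with this Hamiltonian, Y. Achdou and M. Lauri\`ere \cite{AL} proved that there is a unique weak solution when $1<\beta\le2$ and $\beta\ge q/(q-1)$, where $m^{q-1}$ is the growth of the running cost; see \cite{AL2} for a numerical method. Their solutions belong to Lebesgue and Sobolev spaces, and the Bellman equation is relaxed to an inequality in order to leave room for the density to vanish. The same relaxation appears in the theory of Y. Achdou and A. Porretta \cite{AP} for MFG with singular congestion. For such games, classical solutions are known on short time intervals \cite{GV,CGM} and in stationary situations \cite{GM}. The recent works \cite{FGU,GU}, based on monotone operators, deal with stationary or first order systems. To our knowledge, three questions were open for the second order system of \cite{AL} on an arbitrary horizon: whether $m$ is bounded, whether it remains positive, and whether the Bellman inequality can be strict.

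\bigskip

We first remove both restrictions on the exponents from the main theorem of \cite{AL}, see Theorem \ref{th:weak}. We then turn to the three questions, for a positive viscosity and smooth enough data.
\begin{itemize}
\item If $\beta=2$, then for all $d$, $q$ and $T$, the functions $u$ and $m^\alpha$ are bounded and Lipschitz continuous in $x$, and $m^\alpha$ is $\frac12$-H\"older continuous in $t$. The system holds in the classical sense in the open set $\{m>0\}$. This is Theorem \ref{th:quad}.
\item If $1<\beta<2$ and $d(q-1)(\beta-1)<q\beta$, then $u$ is bounded, $m$ is H\"older continuous, and the Bellman equation holds pointwise in $\{m>0\}$. This is Theorem \ref{th:sub}. The condition is always satisfied if $d\le2$.
\item For all $\beta>1$, $0<\alpha<1$, $q>1$, $d$ and $T$, there are data with $m_0=1$, $u_T=0$ and a smooth potential, for which $m$ vanishes on an open set of almost full measure. The Bellman inequality is strict on this set. This is Theorem \ref{th:vac}.
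\end{itemize}
The last result shows that there is no general existence theorem for classical solutions, and that the restriction to $\{m>0\}$ in the first two results is necessary. We do not settle the boundedness of $m$ when $\beta<2$ and $d(q-1)(\beta-1)\ge q\beta$. For large $d$ and $q$, this question appears to be open even without congestion, see \cite{CG}.

Our duality argument follows the scheme of \cite{AL,CGPT}. The change of unknowns used for $\beta=2$ is of Hopf-Cole type. Its version without congestion is used in \cite{Gu,CLLP}, a related cancellation is exploited in \cite{GM}, and similar symmetries under time reversal are known in macroscopic fluctuation theory \cite{MFT} and for generalized Schr\"odinger bridges \cite{LeLi}. The point here is that the transformed system is both monotone and homogeneous, so that a Bernstein estimate survives at vacuum. For $\beta<2$, we combine regularity by duality \cite{PS,GrMe} with potential estimates in Morrey spaces \cite{Ad}. The proof of Theorem \ref{th:vac} is a local energy method, in the spirit of \cite{ADS}.

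\subsection{Model and assumptions}

Let $Q=(0,T)\times\T^d$. We consider the system
\begin{gather}
\partial_tu+\nu\Delta u+H(x,m,Du)+m\,\partial_mH(x,m,Du)=0,\label{eq:HJ}\\
\partial_tm-\nu\Delta m+\diver\bigl(m\,\partial_pH(x,m,Du)\bigr)=0,\label{eq:FP}\\
m(0,\cdot)=m_0,\qquad u(T,\cdot)=u_T.\label{eq:BC}
\end{gather}
The conjugate exponent of $r>1$ is denoted by $r^*$. Unless a domain is indicated, $\iint$ is taken over $Q$ and $\int$ over $\T^d$. The class $\cC^{1,2}$ refers to one derivative in $t$ and two in $x$.

\paragraph{Assumptions} The first three assumptions are in force throughout. The fourth one is only needed in \S\ref{sec:quad} and \S\ref{sec:sub}.
\begin{description}
\item[H1] $H(x,m,p)=-m^{-\alpha}|p|^\beta+\ell(x,m)$, with $\beta>1$ and $0<\alpha<1$.
\item[H2] (running cost) The function $\ell:\T^d\times\R_+\to\R_+$ is continuous, and $\cC^1$ with respect to $m>0$. The function $g(x,m)=m\ell(x,m)$ is strictly convex in $m$, and for some $q>1$,
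\[
C^{-1}m^{q-1}-C\le\ell(x,m)\le C(1+m^{q-1}).
\]
We set $f=\partial_mg$. By convexity, $f$ is increasing in $m$, $f(x,0)=\ell(x,0)$, and $0\le f\le C(1+m^{q-1})$.
\item[H3] (data) $\nu\ge0$, $u_T\in\cC^2(\T^d)$, and $m_0\in\cC^1(\T^d)$ is a positive probability density.
\item[H4] (regularity) $\nu>0$, $m_0\in\cC^2(\T^d)$, $f\in\cC^2(\T^d\times(0,\infty))$, and
\[
m\,\partial_mf\ge C^{-1}m^{q-1},\qquad |D_x^i(m\partial_m)^jf|\le C(1+m^{q-1})\quad\text{for }i+j\le2.
\]
\end{description}
For instance, $\ell=V(x)+c(x)m^{q-1}$ is allowed if $V\ge0$ and $c>0$ are of class $\cC^2$.

\begin{remark}
We leave aside the case $\alpha=0$, in which there is no congestion, see \cite{CGPT}. We also leave aside the variable diffusion matrices mentioned in \cite[Remark 1.1]{AL}.
\end{remark}

With the notation
\[
\Gamma(x,m,p)=(1-\alpha)m^{-\alpha}|p|^\beta-f(x,m),\qquad Z(m,p)=-\beta m^{1-\alpha}|p|^{\beta-2}p,
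\]
equations (\ref{eq:HJ})-(\ref{eq:FP}) read
\[
\partial_tu+\nu\Delta u=\Gamma(x,m,Du),\qquad \partial_tm-\nu\Delta m+\diver Z(m,Du)=0.
\]
We agree that $m^{-\alpha}|p|^\beta=0$ if $(m,p)=(0,0)$.

\subsection{A change of unknowns in the quadratic case}\label{sec:change}

Let $\beta=2$ and $\nu>0$, and consider an open set in which $u$ and $m$ are of class $\cC^{1,2}$ and $m>0$. Put
\[
\rho=\frac\nu\alpha m^\alpha,\qquad w=u+\rho,\qquad k=\frac{\nu(1-\alpha)}\alpha,\qquad F(x,\rho)=f(x,m).
\]
Since $\nu Dm=m^{1-\alpha}D\rho$, equation (\ref{eq:FP}) can be written
\begin{equation}\label{eq:J}
\partial_tm=\diver J,\qquad J=\nu Dm-Z(m,Du)=m^{1-\alpha}D(u+w).
\end{equation}
Multiplying by $\nu m^{\alpha-1}$, we get $\partial_t\rho=\nu\Delta(u+w)+k(|Dw|^2-|Du|^2)/\rho$. Therefore (\ref{eq:HJ})-(\ref{eq:FP}) is equivalent to
\begin{equation}\label{eq:uw}
-\partial_tu-\nu\Delta u+k\frac{|Du|^2}{\rho}=F(x,\rho),\qquad
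\partial_tw-\nu\Delta w-k\frac{|Dw|^2}{\rho}=-F(x,\rho),
\end{equation}
with $\rho=w-u$. The two equations run in opposite time directions, but each is monotone with respect to the other unknown. Moreover, $|p|^2/\rho$ is homogeneous of degree one in $(\rho,p)$. The approximation used in \S\ref{sec:quad} preserves these two properties.

\section{Two optimization problems}

Let $s=\frac{1-\alpha}{\beta-1}$. For $m\ge0$, we set
\[
\Psi(m,z)=\sup_{p\in\R^d}\bigl(-z\cdot p-m^{1-\alpha}|p|^\beta\bigr),\qquad \widetilde L(x,m,z)=\Psi(m,z)+g(x,m).
\]
The function $\Psi$ is convex and lower semi-continuous. It equals $(\beta-1)\beta^{-\beta^*}|z|^{\beta^*}m^{-s}$ if $m>0$, while $\Psi(0,0)=0$ and $\Psi(0,z)=+\infty$ if $z\ne0$. We also set
\begin{align*}
K(x,\gamma,p)&=\min_{\mu\ge0}\bigl(\mu\gamma-\mu^{1-\alpha}|p|^\beta+g(x,\mu)\bigr),\\
R(x;m,z;\gamma,p)&=\widetilde L(x,m,z)+m\gamma+z\cdot p-K(x,\gamma,p).
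\end{align*}
The function $K$ is nonpositive, concave in $(\gamma,p)$ and nondecreasing in $\gamma$, and $K(x,0,0)=0$. We have $R\ge0$. By strict convexity, $R(x;\cdot,\cdot;\gamma,p)$ vanishes at exactly one point. If $m>0$ or $p=0$, and if $\gamma=\Gamma(x,m,p)$, this point is $(m,Z(m,p))$, and
\begin{equation}\label{eq:LK}
\widetilde L(x,m,Z(m,p))-K(x,\Gamma(x,m,p),p)=mf(x,m)+(\beta-1+\alpha)m^{1-\alpha}|p|^\beta.
\end{equation}

Let $\cK_0=\{\phi\in\cC^2(\overline Q):\phi(T,\cdot)=u_T\}$ and $\gamma_\phi=\partial_t\phi+\nu\Delta\phi$. The first problem is to maximize over $\cK_0$ the functional
\[
\cA(\phi)=\iint K(x,\gamma_\phi,D\phi)+\int m_0\,\phi(0).
\]
Let $\cK_1(m_0)$ be the set of the integrable pairs $(m,z)$ such that $m\ge0$, $\widetilde L(x,m,z)\in L^1(Q)$, and
\[
\partial_tm-\nu\Delta m+\diver z=0,\qquad m(0)=m_0
\]
in the sense of distributions. For such a pair, $m\in L^q(Q)$, and $t\mapsto m(t)$ is a weakly continuous curve of probability measures on $[0,T]$. The second problem is to minimize over $\cK_1(m_0)$ the functional
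\[
\cB(m,z)=\iint\widetilde L(x,m,z)+\int u_T\,m(T).
\]
Testing the equation of $m$ with $\phi\in\cK_0$, we see that
\begin{equation}\label{eq:gap}
\cB(m,z)-\cA(\phi)=\iint R(x;m,z;\gamma_\phi,D\phi)\ge0.
\end{equation}

\begin{lemma}\label{lem:dual}
There exist $m$ and a measurable vector field $P$, vanishing where $m=0$, such that $(m,Z(m,P))\in\cK_1(m_0)$ and $\cB(m,Z(m,P))=\sup_{\cK_0}\cA$.
\end{lemma}

\begin{proof}
For $\phi\in\cK_0$ and $0\le m\in L^q(Q)$, let
\[
\cS(\phi,m)=\iint\bigl(m\gamma_\phi-m^{1-\alpha}|D\phi|^\beta+g(x,m)\bigr)+\int m_0\,\phi(0).
\]
Then $\cA(\phi)=\min_m\cS(\phi,m)$. An integration by parts shows that $\cS(\cdot,m_0)$ is bounded from above, so $\sup\cA<\infty$. The functional $\cS$ is concave in $\phi$. It is convex in $m$, with weakly compact sublevel sets. Under these hypotheses, the minimax theorem \cite[Chapter 6]{AE} provides $m$ such that $\sup_\phi\cS(\phi,m)=\sup\cA$.

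Let $X$ be the $L^\beta$ space of vector fields for the measure $m^{1-\alpha}dxdt$. For $\xi\in\cC^2(\overline Q)$ with $\xi(T)=0$, put $\Lambda(\xi)=\iint m\gamma_\xi+\int m_0\xi(0)$. Since $\cS(u_T+\xi,m)$ is bounded from above uniformly in $\xi$, we have $|\Lambda(\xi)|\le C\|D\xi\|_X$. Thus $\cS(\phi,m)$ is a continuous concave function of $D\phi\in X$, which tends to $-\infty$ at infinity. It attains its supremum on the closure of $\{D\phi:\phi\in\cK_0\}$ at some $P$, which we take equal to $0$ where $m=0$.

With $z=Z(m,P)$, the Euler equation reads $\Lambda(\xi)+\iint z\cdot D\xi=0$. Hence $(m,z)\in\cK_1(m_0)$, and
\[
\cS(\phi,m)=\int u_T\,m(T)+\iint\bigl(g(x,m)-z\cdot D\phi-m^{1-\alpha}|D\phi|^\beta\bigr).
\]
When $D\phi$ is replaced by $P$, the right-hand side is $\cB(m,z)$.
\end{proof}

\begin{lemma}\label{lem:seq}
There is a maximizing sequence $(\phi_n)$ for $\cA$ which is uniformly bounded from below, and bounded in $L^\infty(0,T;L^1(\T^d))\cap L^\beta(0,T;W^{1,\beta}(\T^d))$. Moreover, with $\gamma_n=\gamma_{\phi_n}$, the sequence $(\gamma_n^+)$ is bounded in $L^1(Q)$ and $(\gamma_n^-)$ is bounded in $L^{q^*}(Q)$.
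\end{lemma}

\begin{proof}
Let $\chi$ be smooth, convex and bounded from below, with $0\le\chi'\le1$ and $\chi(y)=y$ for $y\ge\min u_T$. Then $\chi(\phi)\ge\phi$ and $\gamma_{\chi(\phi)}\ge\chi'(\phi)\gamma_\phi$. Since $K(x,\theta\gamma,\theta p)\ge\theta K(x,\gamma,p)\ge K(x,\gamma,p)$ for $0\le\theta\le1$, we have $\cA(\chi(\phi))\ge\cA(\phi)$. This gives the lower bound.

In the definition of $K$, choose $\mu=m_0/2$ if $\gamma\ge0$, and $\mu=m_0+\delta|\gamma|^{q^*-1}$ with a small $\delta>0$ if $\gamma<0$. We obtain
\[
m_0\gamma-K(x,\gamma,p)\ge c\bigl(|p|^\beta+\gamma^++(\gamma^-)^{q^*}\bigr)-C.
\]
On the other hand,
\[
\cA(\phi)=\int m_0u_T-\nu\iint Dm_0\cdot D\phi-\iint\bigl(m_0\gamma_\phi-K(x,\gamma_\phi,D\phi)\bigr).
\]
The bounds on $D\phi_n$ and $\gamma_n^\pm$ follow. We conclude with $\|\phi_n(t)\|_{L^1}\le\|u_T\|_{L^1}+\|\gamma_n\|_{L^1(Q)}$ and the Poincar\'e inequality.
\end{proof}

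\section{Weak solutions to the system of PDEs}

The following is \cite[Definition 5.1]{AL}, written out for the Hamiltonian in (H1). We abbreviate $\Gamma=\Gamma(x,m,Du)$.

\begin{definition}\label{def:weak}
A weak solution of (\ref{eq:HJ})-(\ref{eq:BC}) is a pair $(u,m)$ with $u\in L^\infty(0,T;L^1(\T^d))\cap L^\beta(0,T;W^{1,\beta}(\T^d))$ and $0\le m\in L^q(Q)$, such that:
\begin{enumerate}
\item $Du=0$ a.e. in $\{m=0\}$, and $(1+m)m^{-\alpha}|Du|^\beta\in L^1(Q)$;
\item $\partial_tu+\nu\Delta u\ge\Gamma$ and $u(T)\le u_T$, which means that
\begin{equation}\label{eq:sub}
\int u_T\,\xi(T)-\iint u\,(\partial_t\xi-\nu\Delta\xi)\ge\iint\Gamma\xi
\end{equation}
for every smooth $\xi\ge0$ vanishing near $t=0$;
\item $(m,Z(m,Du))\in\cK_1(m_0)$;
\item $\displaystyle\langle u(0^+),m_0\rangle=\int u_T\,m(T)+\iint\bigl(mf(x,m)+(\beta-1+\alpha)m^{1-\alpha}|Du|^\beta\bigr)$.
\end{enumerate}
\end{definition}

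Assume conditions 1 and 2. The difference between the two sides of (\ref{eq:sub}) is given by a measure $\zeta\ge0$ on $(0,T]\times\T^d$, which we call the \emph{defect measure}. It is finite, because $u\in L^\infty(0,T;L^1(\T^d))$. Hence $t\mapsto\int u(t)\xi$ has bounded variation for every smooth function $\xi(x)$, and $u$ has a trace $u(0^+)$, which is a finite measure. For all smooth $\xi$,
\begin{equation}\label{eq:zeta}
\int u_T\,\xi(T)-\langle u(0^+),\xi(0)\rangle-\iint u\,(\partial_t\xi-\nu\Delta\xi)=\iint\Gamma\xi+\langle\zeta,\xi\rangle.
\end{equation}
The function $K(x,\Gamma,Du)$ is integrable, and we set
\[
\cA(u,m)=\iint K(x,\Gamma,Du)+\langle u(0^+),m_0\rangle.
\]
By (\ref{eq:LK}), condition 4 means that $\cA(u,m)=\cB(m,Z(m,Du))$.

In this section, the subscript $\eps$ denotes the convolution with a standard mollifier in the variable $x$ only. It commutes with the heat operator, and this is why no relation between $\beta$ and $q$ is needed.

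\begin{lemma}\label{lem:ineq}
Let $(u,m)$ satisfy conditions 1 and 2. Let $m_0'$ be a continuous probability density and $(m',z')\in\cK_1(m_0')$. Then
\[
\iint R(x;m',z';\Gamma,Du)+\limsup_{\eps\to0}\,\langle\zeta,m'_\eps\rangle\le\cB(m',z')-\cA(u,m)-\langle u(0^+),m_0'-m_0\rangle.
\]
\end{lemma}

\begin{proof}
The function $m'_\eps$ and its space derivatives are continuous on $\overline Q$, and $\partial_tm'_\eps\in L^1(0,T;\cC(\T^d))$. By density, we may take $\xi=m'_\eps$ in (\ref{eq:zeta}). Jensen's inequality gives $\iint\Psi(m'_\eps,z'_\eps)\le\iint\Psi(m',z')$. Since $m'_\eps$ is bounded, it follows that $z'_\eps\in L^{\beta^*}(Q)$. Thus
\[
\iint(\Gamma m'_\eps+z'_\eps\cdot Du)+\langle\zeta,m'_\eps\rangle=\int u_T\,m'_\eps(T)-\langle u(0^+),m'_\eps(0)\rangle.
\]
Add $\iint\bigl(\widetilde L(x,m'_\eps,z'_\eps)-K(x,\Gamma,Du)\bigr)$ to both sides, and let $\eps\to0$. On the left we apply Fatou's lemma to $R\ge0$. On the right we use Jensen's inequality, the convergence of $m'_\eps$ in $L^q(Q)$, and the uniform convergence of $m'_\eps(0)$.
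\end{proof}

\begin{theorem}\label{th:weak}
Under (H1)-(H3), problem (\ref{eq:HJ})-(\ref{eq:BC}) has a unique weak solution $(u,m)$. The function $u$ is bounded from below, the pair $(m,Z(m,Du))$ is the unique minimizer of $\cB$ in $\cK_1(m_0)$, and
\begin{equation}\label{eq:compl}
\lim_{\eps\to0}\,\langle\zeta,m_\eps\rangle=0.
\end{equation}
In particular, if $m$ is continuous on $\overline Q$, then $\zeta(\{m>0\})=0$.
\end{theorem}

\begin{proof}
\textbf{Step 1: the limit of a maximizing sequence.} Take $m$, $P$ and $z=Z(m,P)$ from Lemma \ref{lem:dual}, and $(\phi_n)$ from Lemma \ref{lem:seq}. By (\ref{eq:gap}), $R_n=R(x;m,z;\gamma_n,D\phi_n)$ tends to $0$ in $L^1(Q)$. Along a subsequence, $R_n\to0$ a.e. and $\phi_n\rightharpoonup u$ in $L^\beta(0,T;W^{1,\beta}(\T^d))$. The function $u$ is bounded from below and belongs to $L^\infty(0,T;L^1(\T^d))$.

Where $m>0$, the vector $-(\gamma_n,D\phi_n)$ is an $R_n$-subgradient of $\widetilde L(x,\cdot)$ at $(m,z)$, which is a point of differentiability in the interior of its domain. Hence $(\gamma_n,D\phi_n)\to(\Gamma(x,m,P),P)$ a.e. in $\{m>0\}$.

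Where $m=0$, we have $R_n=-K(x,\gamma_n,D\phi_n)$, so that
\[
\mu^{1-\alpha}|D\phi_n|^\beta\le\mu\gamma_n+\mu\ell(x,\mu)+R_n\qquad\text{for all }\mu>0.
\]
Letting $n\to\infty$ and then $\mu\to0$, we find that $\liminf\gamma_n\ge-f(x,0)$ a.e. in $\{m=0\}$. Integrating the same inequality, we find that $\limsup_n\iint_{\{m=0\}}|D\phi_n|^\beta\le C\mu^\alpha$ for all $\mu\le1$.

Therefore $Du=P$ and $\liminf\gamma_n\ge\Gamma$ a.e. in $Q$. As $(\gamma_n^-)$ is uniformly integrable, Fatou's lemma gives $\Gamma\in L^1(Q)$ and (\ref{eq:sub}). Conditions 1 to 3 follow.

\textbf{Step 2: condition 4.} By Lemma \ref{lem:seq},
\[
\frac d{dt}\int m_0\phi_n=\int(m_0\gamma_n+\nu Dm_0\cdot D\phi_n)
\]
is bounded from below by a sequence of functions which is bounded in $L^r(0,T)$, with $r=\min(\beta,q^*)>1$. Hence $\int m_0\phi_n(t)\ge\int m_0\phi_n(0)-Ct^{1/r^*}$, and $\langle u(0^+),m_0\rangle\ge\limsup\int m_0\phi_n(0)$.

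Next, $K\le0$ everywhere and $K(x,\Gamma,Du)=0$ in $\{m=0\}$. By Step 1 and Fatou's lemma, $\limsup\iint K(x,\gamma_n,D\phi_n)\le\iint K(x,\Gamma,Du)$. Thus $\cB(m,z)=\lim\cA(\phi_n)\le\cA(u,m)$. Lemma \ref{lem:ineq} gives the reverse inequality.

\textbf{Step 3: uniqueness.} Let $(u,m)$ be any weak solution and $z=Z(m,Du)$. For $(m',z')\in\cK_1(m_0)$, the right-hand side in Lemma \ref{lem:ineq} is $\cB(m',z')-\cB(m,z)$. So $(m,z)$ is the unique minimizer of $\cB$, and the choice $(m',z')=(m,z)$ gives (\ref{eq:compl}).

Two weak solutions therefore have the same $m$ and $z$. By condition 1, they have the same $Du$ and $\Gamma$. In particular, $u_1-u_2=c(t)$. Take $\xi=\theta(t)m_\eps$ in (\ref{eq:zeta}), where $\theta$ is smooth and vanishes near $0$, and subtract the two identities:
\[
-\int_0^Tc\,\theta'\,dt=\langle\zeta_1-\zeta_2,\theta m_\eps\rangle.
\]
The right-hand side tends to $0$ by (\ref{eq:compl}). Since $\theta(T)$ is arbitrary, $c=0$.
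\end{proof}

\section{Regularity in the quadratic case}\label{sec:quad}

In this section $\beta=2$ and (H4) holds. We use the notation of \S\ref{sec:change} and put $\rho_0=\frac\nu\alpha m_0^\alpha$. The linear parabolic estimates that we need can be found in \cite[Chapter IV]{LSU}.

\subsection{An approximating system}

Let $\omega$ be a smooth nondecreasing function, with $\omega(y)=1/2$ for $y\le0$ and $\omega(y)=y$ for $y\ge1$. For $0<\eps<1$ and $\rho\in\R$, define
\[
h_\eps(\rho,p)=\frac{k|p|^2}{\sqrt{(\rho^+)^2+\eps^2|p|^2}},\qquad F_\eps(x,\rho)=F\bigl(x,\eps\,\omega(\rho/\eps)\bigr),
\]
with $h_\eps(\rho,0)=0$. The function $h_\eps$ is Lipschitz continuous, locally $\cC^{1,1}$ in $\{p\ne0\}$, nonincreasing in $\rho$, and homogeneous of degree one. We have $0\le h_\eps\le k|p|/\eps$, and $h_\eps\le k|p|^2/\rho$ if $\rho>0$. The function $F_\eps$ is $\cC^2$, nonnegative, and nondecreasing in $\rho$. By (H4), $F_\eps+|D_xF_\eps|+|\rho\,\partial_\rho F_\eps|$ is bounded on bounded sets, uniformly in $\eps$.

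With $\rho=w-u$, we consider the problem
\begin{equation}\label{eq:app}
\begin{aligned}
-\partial_tu-\nu\Delta u+h_\eps(\rho,Du)&=F_\eps(x,\rho),&\qquad u(T)&=u_T,\\
\partial_tw-\nu\Delta w-h_\eps(\rho,Dw)&=-F_\eps(x,\rho),&\qquad w(0)&=u(0)+\rho_0.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:exist}
Problem (\ref{eq:app}) has a solution such that $u$, $w$, $Du$, $Dw$ are H\"older continuous on $\overline Q$, $u$ is $\cC^{1,2}$ for $0\le t<T$, and $w$ is $\cC^{1,2}$ for $0<t\le T$. It satisfies $|u|,|w|\le C_0$, with $C_0$ independent of $\eps$.
\end{lemma}

\begin{proof}
We first construct barriers. By (H4), the function $(x,y)\mapsto\log F(x,e^y)$ has bounded first and second derivatives for $y\ge0$, and its derivative in $y$ is bounded away from $0$. Let $\lambda(t)=\lambda_0e^{\kappa t}$ with $\kappa>0$, and define $\bar\rho(t,x)$ by $F(x,\bar\rho)=\lambda(t)$. For $\lambda_0$ large, $\bar\rho>\max(1,\rho_0)$. By the implicit function theorem,
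\[
\partial_t\bar\rho\ge c\kappa\bar\rho,\qquad |D\bar\rho|+|D^2\bar\rho|\le C\bar\rho,
\]
where $c$ and $C$ do not depend on $\kappa$. Put $\bar u(t)=\max u_T+\int_t^T(\lambda+1)$ and $\bar w=\bar u+\bar\rho$. We fix $\kappa$ so large that
\begin{equation}\label{eq:bar}
\partial_t\bar w-\nu\Delta\bar w-k|D\bar w|^2/\bar\rho>-\lambda.
\end{equation}
Let $N=\max\bar w-\min u_T$, and note that $N\ge\max\bar\rho$.

Replace $F_\eps(x,\rho)$ by $F_\eps(x,\min(\rho,N))$ in (\ref{eq:app}). Given $\rho\in\cC(\overline Q)$, solve the first equation for $u$, and then the second one for $w$. The nonlinearities are Lipschitz continuous in the gradient and the right-hand sides are bounded. Hence $u$ and $w$ are unique, and bounded independently of $\rho$ in $W^{2,1}_r(Q)$ for every $r<\infty$. The map $\rho\mapsto w-u$ is continuous and has a relatively compact range in $\cC(\overline Q)$, so it has a fixed point. The stated regularity follows from the Schauder estimates.

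Suppose that $\max(u-\bar u,w-\bar w)$ has a positive maximum over $\overline Q$. If it is attained by $u-\bar u$, then $t<T$ and $\rho\le\bar\rho$ at the maximum point. There $\lambda+1\le-\partial_tu-\nu\Delta u\le F(x,\bar\rho)=\lambda$, which is absurd. If it is attained by $w-\bar w$, then $\rho\ge\bar\rho>\rho_0$, hence $t>0$. At this point $Dw=D\bar w$, and
\[
\partial_t\bar w-\nu\Delta\bar w\le\partial_tw-\nu\Delta w\le k|D\bar w|^2/\bar\rho-\lambda,
\]
which contradicts (\ref{eq:bar}). Thus $u\le\bar u$ and $w\le\bar w$.

The maximum principle also gives $u\ge\min u_T$, and then $w\ge\min u_T-T\max F(\cdot,N)$. In particular $\rho\le N$, so the truncation is inactive.
\end{proof}

\subsection{A priori estimates}

\begin{lemma}\label{lem:lip}
The solution given by Lemma \ref{lem:exist} satisfies $|Du|+|Dw|\le C$, with $C$ independent of $\eps$.
\end{lemma}

\begin{proof}
Let $\psi(y)=(2C_0+2)^2-(C_0+1-y)^2$. On $[-C_0,C_0]$, we have $\psi\ge1$, $\psi'\ge2$ and $\psi''=-2$. By concavity, whatever the sign of $\rho$,
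\begin{equation}\label{eq:conc}
\psi'(w)\rho\le\psi(w)-\psi(u)\le\psi'(u)\rho.
\end{equation}
It is enough to bound
\[
\Lambda=\max_{\overline Q}\,\max\left(\frac{|Du|}{\psi(u)},\frac{|Dw|}{\psi(w)}\right),
\]
which we may assume positive. There is a unit vector $e$ such that the nonpositive functions
\[
U=\partial_eu-\Lambda\psi(u),\qquad W=\partial_ew-\Lambda\psi(w)
\]
are not both negative on $\overline Q$.

\textbf{Case 1: $U(t,x)=0$.} If $t=T$, then $\Lambda\le\|Du_T\|_\infty$. Otherwise, since $|Du|\ge\Lambda>0$ at this point, $h_\eps$ is $\cC^{1,1}$ near the relevant values, and $\partial_eu$ is $\cC^{1,2}$ near $(t,x)$ by the Schauder estimates. Let $\cP=-\partial_t-\nu\Delta+\partial_ph_\eps\cdot D$, where $h_\eps$ is evaluated at $(\rho,Du)$. Using Euler's identity $p\cdot\partial_ph_\eps+\rho\,\partial_\rho h_\eps=h_\eps$, we get
\begin{align*}
\cP\,\partial_eu&=(\partial_\rho F_\eps-\partial_\rho h_\eps)\,\partial_e\rho+e\cdot D_xF_\eps,\\
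\cP\,\psi(u)&=\psi'(u)(F_\eps-\rho\,\partial_\rho h_\eps)+2\nu|Du|^2.
\end{align*}
At $(t,x)$, we have $\cP U\ge0$. Moreover, $W\le U$ and (\ref{eq:conc}) give $\partial_e\rho\le\Lambda\psi'(u)\rho$. Since $\partial_\rho F_\eps-\partial_\rho h_\eps\ge0$, we can insert this bound in $\cP U$, and the terms containing $\partial_\rho h_\eps$ cancel:
\[
0\le\Lambda\psi'(u)(\rho\,\partial_\rho F_\eps-F_\eps)+e\cdot D_xF_\eps-2\nu\Lambda|Du|^2.
\]
Hence $2\nu\Lambda^3\le C(1+\Lambda)$.

\textbf{Case 2: $W(t,x)=0$.} Now $U\le W$ and (\ref{eq:conc}) give $\partial_e\rho\ge\Lambda\psi'(w)\rho$. If $t=0$, this implies that $2\Lambda\le\|D\log\rho_0\|_\infty$. Otherwise, let $\cP'=\partial_t-\nu\Delta-\partial_ph_\eps\cdot D$, where $h_\eps$ is evaluated at $(\rho,Dw)$. As above,
\begin{align*}
\cP'\partial_ew&=-(\partial_\rho F_\eps-\partial_\rho h_\eps)\,\partial_e\rho-e\cdot D_xF_\eps,\\
\cP'\psi(w)&=\psi'(w)(\rho\,\partial_\rho h_\eps-F_\eps)+2\nu|Dw|^2.
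\end{align*}
At $(t,x)$, we obtain
\[
0\le\cP'W\le\Lambda\psi'(w)(F_\eps-\rho\,\partial_\rho F_\eps)-e\cdot D_xF_\eps-2\nu\Lambda|Dw|^2,
\]
and again $2\nu\Lambda^3\le C(1+\Lambda)$.
\end{proof}

Fix a smooth function $\theta$ such that $0\le\theta'\le1$, $\theta=0$ on $(-\infty,1]$ and $\theta'=1$ on $[2,\infty)$. Let $\theta_\delta(y)=\delta\theta(y/\delta)$, so that $|\theta_\delta(y)-y^+|\le2\delta$.

\begin{lemma}\label{lem:time}
With $C$ independent of $\eps$,
\begin{gather}
|\rho^+(t,x)-\rho^+(t',x)|\le C|t-t'|^{1/2},\label{eq:time}\\
\iint\bigl(h_\eps(\rho,Du)+h_\eps(\rho,Dw)\bigr)\le C.\label{eq:hint}
\end{gather}
\end{lemma}

\begin{proof}
Estimate (\ref{eq:hint}) follows by integrating (\ref{eq:app}) over $Q$. Next,
\[
\partial_t\rho=\nu\Delta(u+w)+h_\eps(\rho,Dw)-h_\eps(\rho,Du).
\]
Multiplying by $\theta_\delta'(\rho)$ and using Lemma \ref{lem:lip}, we get
\[
\bigl|\partial_t\theta_\delta(\rho)-\nu\diver\bigl(\theta'_\delta(\rho)D(u+w)\bigr)\bigr|\le C/\delta.
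\]
The mollification of $\theta_\delta(\rho)$ in $x$ at the scale $\delta$ therefore has a time derivative bounded by $C/\delta$. It differs from $\rho^+$ by at most $C\delta$. The choice $\delta=|t-t'|^{1/2}$ gives (\ref{eq:time}).
\end{proof}

\subsection{Regularity of the weak solution}

\begin{theorem}\label{th:quad}
Assume (H1)-(H4) and $\beta=2$. The weak solution of (\ref{eq:HJ})-(\ref{eq:BC}) satisfies $u\in L^\infty(0,T;W^{1,\infty}(\T^d))$ and
\[
|m^\alpha(t,x)-m^\alpha(t',x')|\le C\bigl(|x-x'|+|t-t'|^{1/2}\bigr)\qquad\text{on }\overline Q.
\]
Let $\Omega=\{(t,x)\in\overline Q:m(t,x)>0\}$. The function $u$ is continuous in $\Omega$, and $u=u_T$ on $\Omega\cap\{t=T\}$. In $\Omega\cap Q$, both $u$ and $m$ are of class $\cC^{1,2}$, and (\ref{eq:HJ})-(\ref{eq:FP}) hold pointwise.
\end{theorem}

\begin{proof}
\textbf{Step 1: compactness.} Let $(u_\eps,w_\eps)$ be the solution of (\ref{eq:app}) constructed above, and $\rho_\eps=w_\eps-u_\eps$. Along a subsequence, $\rho_\eps^+\to\rho$ uniformly, and $u_\eps\rightharpoonup u$ weakly-$*$ in $L^\infty(0,T;W^{1,\infty}(\T^d))$. We define $w=u+\rho$, $m=(\alpha\rho/\nu)^{1/\alpha}$ and $\Omega=\{m>0\}$. Then $m(0)=m_0$, and $m^\alpha$ has the required modulus of continuity.

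On compact subsets of $\Omega$, the nonlinear terms of (\ref{eq:app}) are uniformly bounded, hence so is $\partial_tu_\eps+\nu\Delta u_\eps$. Together with the gradient bound, this makes $(u_\eps)$ equicontinuous there, as in the proof of (\ref{eq:time}). So $u$ is continuous in $\Omega$, and $u=u_T$ on $\Omega\cap\{t=T\}$. By the interior $L^r$ and Schauder estimates, $(u_\eps,w_\eps)\to(u,w)$ locally in $\cC^{1,2}(\Omega\cap Q)$. Thus (\ref{eq:uw}) holds in $\Omega\cap Q$, and so do (\ref{eq:HJ})-(\ref{eq:FP}).

By Theorem \ref{th:weak}, it remains to check that $(u,m)$ is a weak solution.

\textbf{Step 2: conditions 1 and 2.} By (\ref{eq:hint}) and Fatou's lemma,
\begin{equation}\label{eq:L1}
\iint_\Omega\frac{|Du|^2+|Dw|^2}\rho<\infty.
\end{equation}
On $\{m=0\}$, the denominator of $h_\eps(\rho_\eps,Du_\eps)$ tends to $0$ uniformly. Hence (\ref{eq:hint}) implies that $Du_\eps\to0$ in $L^2(\{m=0\})$, and condition 1 holds. Since $h_\eps\ge0$ and $F_\eps(x,\rho_\eps)\to f(x,m)$ boundedly, Fatou's lemma applied to the first equation in (\ref{eq:app}) gives (\ref{eq:sub}).

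\textbf{Step 3: conditions 3 and 4.} Let $J$ be as in (\ref{eq:J}), and put $r_\delta=\theta''_\delta(m)Dm\cdot J$. This function is supported in $\{\delta\le m\le2\delta\}$, where
\[
|r_\delta|\le\frac C\delta\,m^{2-2\alpha}\bigl(|Du|^2+|Dw|^2\bigr)\le C\delta^{1-\alpha}\,\frac{|Du|^2+|Dw|^2}\rho.
\]
By (\ref{eq:L1}), $r_\delta\to0$ in $L^1(Q)$. Since $\theta_\delta(m)$ is supported in $\Omega$, the identities
\begin{align*}
\partial_t\theta_\delta(m)&=\diver\bigl(\theta'_\delta(m)J\bigr)-r_\delta,\\
\frac d{dt}\int u\,\theta_\delta(m)&=\int\bigl(\theta_\delta(m)\Gamma+\theta'_\delta(m)Z(m,Du)\cdot Du-u\,r_\delta\bigr)
\end{align*}
hold in the classical sense for $0<t<T$. Letting $\delta\to0$ in the first one gives condition 3. We integrate the second one over $(0,T)$, observing that $\Omega$ contains a neighborhood of $\{t=0\}$ and that $u\,\theta_\delta(m)=u_T\,\theta_\delta(m)$ at $t=T$. As $\delta\to0$, we obtain condition 4.
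\end{proof}

\section{Regularity in the subquadratic case}\label{sec:sub}

In this section (H4) holds and $(u,m)$ is the weak solution. We set $z=Z(m,Du)$.

\subsection{Preliminary estimates}

\begin{lemma}\label{lem:H1}
The function $m^{q/2}$ belongs to $L^2(0,T;H^1(\T^d))$.
\end{lemma}

\begin{proof}
For $m'\ge0$, the definition of $\Psi$, the concavity of $\mu\mapsto\mu^{1-\alpha}$ and the bound $\partial_mf\ge m^{q-2}/C$ imply that
\[
R(x;m',z';\Gamma,Du)\ge g(x,m')-g(x,m)-f(x,m)(m'-m)\ge c\,\bigl|(m')^{q/2}-m^{q/2}\bigr|^2.
\]
Denote by a superscript $h$ the translation in space by $h\in\R^d$. Apply Lemma \ref{lem:ineq} to $(m^{\pm h},z^{\pm h})\in\cK_1(m_0^{\pm h})$, and add the two inequalities:
\begin{multline*}
c\iint\bigl|(m^h)^{q/2}-m^{q/2}\bigr|^2\le\cB(m^h,z^h)+\cB(m^{-h},z^{-h})-2\cB(m,z)\\
-\langle u(0^+),m_0^h+m_0^{-h}-2m_0\rangle.
\end{multline*}
The integral of $\Psi$ is invariant by translation, $u_T$ and $m_0$ are of class $\cC^2$, and $|D_x^2g|\le C(m+m^q)$. So the right-hand side is at most $C|h|^2$.
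\end{proof}

We endow $\R\times\T^d$ with the distance ${\rm d}((t,x),(t',x'))=|t-t'|^{1/2}+|x-x'|$, and denote its balls by $Q_r(X)$. For $0<\lambda<d+2$, a nonnegative measure or function $\sigma$ belongs to the Morrey class $\cM^\lambda$ if $\sigma(Q_r(X))\le Cr^{d+2-\lambda}$ for all $X$ and all $r\le1$. These classes increase with $\lambda$. For $j=1,2$, let
\[
I_j\sigma(X)=\int_{\R\times\T^d}{\rm d}(X,Y)^{j-d-2}\,d\sigma(Y).
\]
Let $G$ be the fundamental solution of $\partial_t-\nu\Delta$ on the torus, extended by $0$ for $t\le0$. On bounded time intervals, $|\partial_t^iD^jG(X)|\le C\,{\rm d}(X,0)^{-d-2i-j}$. The next lemma is the parabolic form of estimates of D. R. Adams \cite{Ad}.

\begin{lemma}\label{lem:pot}
Let $\sigma\in\cM^\lambda$ be supported in $\overline Q$.
\begin{enumerate}
\item If $\lambda>j$ and $0<p<\lambda/(\lambda-j)$, then $(I_j\sigma)^p\in\cM^{p(\lambda-j)}$.
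\item If $\lambda<1$, then $I_1\sigma$ is bounded. Moreover, if $|\sigma'|\le\sigma$, the convolution of $\sigma'$ with $DG(\pm t,x)$ is H\"older continuous on $\overline Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a ball $Q_r$. Summing over dyadic annuli, we see that the part of $\sigma$ outside $Q_{2r}$ contributes at most $Cr^{j-\lambda}$ to $I_j\sigma$ in $Q_r$. Let $\sigma_0$ be the remaining part, and $M\sigma_0$ its maximal function. Following Hedberg \cite{He}, we have $I_j\sigma_0\le C(\delta^jM\sigma_0+\delta^{j-\lambda})$ for all $\delta>0$, hence $I_j\sigma_0\le C(M\sigma_0)^{1-j/\lambda}$. The weak $L^1$ estimate for $M$ gives
\[
|\{I_j\sigma_0>y\}|\le Cy^{-\lambda/(\lambda-j)}r^{d+2-\lambda},
\]
and point 1 follows by integration in $y$.

If $\lambda<1$, the dyadic sum which bounds $I_1\sigma$ converges. To compare the convolution at two points at distance $r$, we use the bound on $DG$ within distance $2r$, and the bounds on its derivatives elsewhere. Both contributions are $O(r^{1-\lambda})$.
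\end{proof}

\subsection{Continuity of the density}

\begin{theorem}\label{th:sub}
Assume (H1)-(H4), $1<\beta<2$ and $d<q^*\beta^*$. Then $u$ is bounded and $m$ is H\"older continuous on $\overline Q$. In $\Omega=\{m>0\}$, the functions $u$ and $Du$ are continuous, and $u=u_T$ on $\Omega\cap\{t=T\}$. In $\Omega\cap Q$, $u$ is of class $\cC^{1,2}$, $Dm$ is continuous, and (\ref{eq:HJ}) holds pointwise.
\end{theorem}

\begin{proof}
We write $f$ for $f(x,m(t,x))$. The functions $f$ and $Du$ are extended by $0$ outside $Q$.

\textbf{Step 1: a Morrey bound for $f$.} If $H^1(\T^d)\subset L^p(\T^d)$ with $p>2$, Lemma \ref{lem:H1} and H\"older's inequality give $m^q\in\cM^{\lambda_0}$ with $\lambda_0=2+2d/p$, and then $f\in\cM^{\lambda_0/q^*}$. We can take $\lambda_0=d$ if $d\ge3$, and $\lambda_0$ arbitrarily close to $2$ if $d\le2$. Since $\beta^*>2$ and $d<q^*\beta^*$, there is $\lambda$ such that
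\[
2<\lambda<\min(\beta^*,d+2),\qquad f\in\cM^\lambda.
\]

\textbf{Step 2: a Morrey bound for the drift.} Let $\sigma=\zeta+(1-\alpha)m^{-\alpha}|Du|^\beta$, and let $\cG$ denote the convolution with $G(-t,x)$. By (\ref{eq:zeta}),
\begin{equation}\label{eq:rep}
u=e^{\nu(T-t)\Delta}u_T+\cG f-\cG\sigma\qquad\text{a.e. in }Q.
\end{equation}
Since $u$ is bounded from below, $\cG\sigma\le C+\cG f$ in $Q$. This inequality extends to negative times by the heat semigroup.

For $X=(t,x)$ and $r\le1/4$, we have $\cG\sigma\ge cr^{-d}\sigma(Q_r(X))$ in the ball $Q_r(t-3r^2,x)$. By Lemma \ref{lem:pot}, the mean value of $\cG f$ over this ball is at most $Cr^{2-\lambda}$. Thus $\sigma\in\cM^\lambda$. Now (\ref{eq:rep}) gives $|Du|\le C(1+I_1f+I_1\sigma)$, and Lemma \ref{lem:pot} yields
\[
B:=|Du|^{\beta-1}\in\cM^b,\qquad b=(\beta-1)(\lambda-1)<1.
\]

\textbf{Step 3: $m$ is bounded and H\"older continuous.} Let $\cT\varphi=I_1(B\varphi)$ and $C_B=1+\sup I_1B$, which is finite. By the symmetry of the kernel, $\cT$ has norm at most $C_B$ both in $L^\infty$ and in $L^1(B\,dxdt)$. Duhamel's formula for (\ref{eq:FP}) gives
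\[
m\le C+C\,\cT(m^{1-\alpha}).
\]
Since $z\in L^1(Q)$, the function $m^{1-\alpha}$ belongs to $L^1(B\,dxdt)$, and therefore so does $m$. By Young's inequality, $m\le C'+(2C_B)^{-1}\cT m$. Iterating, we get
\[
m\le2C'+(2C_B)^{-n}\cT^nm,
\]
where the last term tends to $0$ in $L^1(B\,dxdt)$. Hence $m\le2C'$ a.e. in $\{B>0\}$. It follows that $\cT m$ is bounded, and that $m$ is bounded in $Q$.

Consequently $|z|\in\cM^b$, and $m$ is H\"older continuous by Duhamel's formula and Lemma \ref{lem:pot}. As $f$ is bounded, (\ref{eq:rep}) shows that $u$ is bounded from above.

\textbf{Step 4: regularity in $\Omega$.} By Theorem \ref{th:weak}, $\zeta(\Omega)=0$. So $\sigma\le C|Du|^\beta$ locally in $\Omega$. In (\ref{eq:rep}), the first two terms have H\"older continuous gradients. The part of $\sigma$ lying outside a given ball has a smooth potential inside this ball.

Suppose that $\sigma\in\cM^\lambda$ locally in $\Omega$, with $1<\lambda<\beta^*$. Then $\beta<\lambda/(\lambda-1)$, and Lemma \ref{lem:pot} shows that $\sigma\in\cM^{\beta(\lambda-1)}$ locally in $\Omega$. Since
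\[
\beta^*-\beta(\lambda-1)=\beta(\beta^*-\lambda),
\]
we reach an exponent smaller than $1$ in finitely many steps. (If the value $1$ occurs, we increase it slightly.) Therefore $Du$ is locally H\"older continuous in $\Omega$, and $\sigma$ is locally bounded there. The remaining assertions follow from (\ref{eq:rep}) and from the Schauder estimates for (\ref{eq:HJ}) and (\ref{eq:FP}).
\end{proof}

\begin{remark}
The condition $d<q^*\beta^*$ holds for every $q$ if $d\le\beta^*$. Otherwise it reads $q-1<\beta^*/(d-\beta^*)$. For comparison, the classical solutions without congestion in \cite{CG} are obtained, for more general Hamiltonians, under the stronger condition $q-1<\beta^*d/((d-2)(d+2-\beta^*))$.
\end{remark}

\section{Formation of vacuum}

We now take
\begin{equation}\label{eq:data}
m_0=1,\qquad u_T=0,\qquad\ell(x,m)=V(x_1)+m^{q-1},\qquad V(y)=A(1+\cos2\pi y),
\end{equation}
with $A\ge1$ and $\nu>0$. These data satisfy (H2)-(H4). We identify $\T$ with $[-\frac12,\frac12]$.

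We shall use the following iteration lemma, see \cite[Lemma 6.1]{Gi}. Let $\varphi\ge0$ be bounded on $[r,r']$, and let $0\le\vartheta<1$. If $\varphi(r_1)\le\vartheta\varphi(r_2)+S(r_2-r_1)^{-N}$ whenever $r\le r_1<r_2\le r'$, then $\varphi(r)\le C(\vartheta,N)S(r'-r)^{-N}$.

\begin{theorem}\label{th:vac}
Let $\beta>1$, $0<\alpha<1$, $q>1$, $\nu>0$, $T>0$ and $d\ge1$. Let $\tau$ be a smooth function on $[0,T]$ such that $\tau(0)<0$ and $\max\tau<\frac12$. If $A$ is large enough, the weak solution with the data (\ref{eq:data}) satisfies
\[
m=0\quad\text{and}\quad\zeta\ge V(x_1)-V(\tau(t))>0\qquad\text{in }\{(t,x)\in Q:|x_1|<\tau(t)\}.
\]
In particular, if this set is not empty, (\ref{eq:HJ})-(\ref{eq:BC}) has no classical solution with $m>0$ on $\overline Q$.
\end{theorem}

\begin{proof}
The solution for $d=1$, seen as a function of $(t,x_1)$, is a weak solution in any dimension. So we may assume that $d=1$. Below, the constants $C$ and the exponents $N$ may change from line to line, but do not depend on $A$. We set
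\[
a=\beta^*-s=1+\frac\alpha{\beta-1}>1,\qquad b=\min(a,q)>1.
\]

\textbf{Step 1: the distribution function.} By the uniqueness of the minimizer, $m$ is even in $x$ and $z=Z(m,Du)$ is odd. Let $M(t,x)=\int_0^xm(t,y)\,dy$. This function is odd and nondecreasing in $x$, and $|M|\le\frac12$. The function $M-x$ is periodic, vanishes at $t=0$, and
\[
M_t-\nu M_{xx}=-z.
\]
Recall that $|z|=C\Psi(m,z)^{1/\beta^*}m^{s/\beta^*}$. Suppose that $m\in L^p(Q)$ with $1\le p\le a$. Then $z\in L^r(Q)$ with $1/r=(1+s/p)/\beta^*$, and we have $r\ge p$ and $r>1$. Hence $M-x\in W^{2,1}_r(Q)$, and $m=M_x\in L^{p_1}(Q)$ whenever $1/p_1>1/r-1/3$. Starting from $p=1$, we reach $p=a$ in finitely many steps. Thus $m,z\in L^a(Q)$ and $M-x\in W^{2,1}_a(Q)$. By Young's inequality,
\begin{equation}\label{eq:za}
|z|^a\le C\bigl(\Psi(m,z)+m^a\bigr).
\end{equation}

Fix $r_0>0$ such that $\tau(0)+r_0<0$ and $\max\tau+r_0<\frac12$. For $0\le r\le r_0$, define $D_r=\{(t,x)\in Q:|x|<\tau(t)+r\}$ and
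\[
E(r)=\iint_{D_r}\bigl(\Psi(m,z)+m^q+AxM\bigr),\qquad Y(r)=\iint_{D_r}\bigl(m^a+|M|^b\bigr).
\]

\textbf{Step 2: a competitor.} Let $r<r'$ and $h=r'-r$. Fix an integer $n\ge\beta^*$. Let $\chi$ be equal to $0$ on $\R_-$ and to $1$ on $[1,\infty)$, with $\chi'(y)=cy^n(1-y)^n$ on $(0,1)$. Since $na\ge\beta^*>s$, the functions
\begin{equation}\label{eq:chi}
(\chi')^{\beta^*}\chi^{-s}\qquad\text{and}\qquad(|\chi''|+\chi')^{\beta^*}(\chi')^{-s}
\end{equation}
are bounded on $(0,1)$. Put
\[
\eta(t,x)=\chi\Bigl(\frac{|x|-\tau(t)-r}h\Bigr),\qquad W=(1-\eta)M.
\]
Although $\eta_x$ jumps at $x=0$, we have $W\in W^{2,1}_a(Q)$, because $M(t,0)=0$. Moreover, $W$ vanishes near $t=0$ and near $|x|=\frac12$. Hence the pair
\begin{align*}
\tilde m&=(\eta M)_x=\eta m+\eta_xM,\\
\tilde z&=\nu(\eta M)_{xx}-(\eta M)_t=\eta z+2\nu\eta_xm+(\nu\eta_{xx}-\eta_t)M
\end{align*}
solves the Fokker-Planck equation with the initial datum $1$. It vanishes in $D_r$ and equals $(m,z)$ outside $D_{r'}$. Since $\eta_xM\ge0$, we have $\tilde m\ge\max(\eta m,\eta_xM)\ge0$. Therefore, in $D_{r'}\setminus\overline{D_r}$,
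\[
\Psi(\tilde m,\tilde z)\le C\Bigl(\eta^a\Psi(m,z)+|\eta_x|^{\beta^*}\eta^{-s}m^a+|\nu\eta_{xx}-\eta_t|^{\beta^*}|\eta_x|^{-s}|M|^a\Bigr).
\]
Using (\ref{eq:chi}) and $|M|\le1$, we deduce that
\[
\Psi(\tilde m,\tilde z)+\tilde m^q\le C\bigl(\Psi(m,z)+m^q\bigr)+Ch^{-N}\bigl(m^a+|M|^b\bigr).
\]
The competitor lowers the potential energy:
\[
\iint V(m-\tilde m)=-\iint V'W=2\pi A\iint\sin(2\pi x)\,W\ge cA\iint_{D_r}xM.
\]
The inequality $\cB(m,z)\le\cB(\tilde m,\tilde z)$ thus gives $E(r)\le C(E(r')-E(r))+Ch^{-N}Y(r')$. We add $CE(r)$ to both sides, divide by $1+C$, and apply the iteration lemma. This yields
\begin{equation}\label{eq:cacc}
E(r)\le C(r'-r)^{-N}Y(r')\qquad\text{for }0\le r<r'\le r_0.
\end{equation}

\textbf{Step 3: interpolation.} Let again $h=r'-r$, and put $r_i=r+ih/3$. Let $W$ and $\tilde z$ now be associated with the pair $(r,r_1)$. We have $W_t-\nu W_{xx}=\tilde z-z$. The right-hand side vanishes outside $D_{r_1}$ and is bounded by $|z|+Ch^{-2}(m+|M|)$. By maximal regularity, (\ref{eq:za}) and (\ref{eq:cacc}),
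\begin{equation}\label{eq:W2}
\|W\|^a_{W^{2,1}_a}\le Ch^{-N}Y(r').
\end{equation}
As $M$ is odd and nondecreasing in $x$, a shift by $h/3$ shows that $\iint_{D_{r_1}}|M|\le3h^{-1}\iint_{D_{r_2}}xM$. Using (\ref{eq:cacc}) and $|M|\le1$, we obtain
\begin{equation}\label{eq:W1}
\|W\|_{L^1}\le Ch^{-N}\min\bigl(1,Y(r')/A\bigr).
\end{equation}
There is a finite $\bar a>a$ such that $W^{2,1}_a(Q)\subset L^{\bar a}(Q)$. For $1<p\le a$, it follows that
\[
\|W\|_{L^p}\le C\|W\|_{W^{2,1}_a}^{\theta_p}\|W\|_{L^1}^{1-\theta_p},\qquad\text{where}\quad\frac1p=\frac{\theta_p}{\bar a}+1-\theta_p.
\]
Moreover, $\|W_x\|_{L^a}^2\le C\|W\|_{L^a}\|W_{xx}\|_{L^a}$. Since $W=M$ and $W_x=m$ in $D_r$, estimates (\ref{eq:W2}) and (\ref{eq:W1}) give
\begin{equation}\label{eq:DG}
Y(r)\le C(r'-r)^{-N}\sum_{i=1}^2Y(r')^{\mu_i}\min\bigl(1,Y(r')/A\bigr)^{\kappa_i},
\end{equation}
with
\[
\mu_1=\frac{b\,\theta_b}a,\qquad\kappa_1=b(1-\theta_b),\qquad\mu_2=\frac{1+\theta_a}2,\qquad\kappa_2=\frac{a(1-\theta_a)}2.
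\]
Because $\bar a>a\ge b>1$, we have $\mu_i<1<\mu_i+\kappa_i$ for $i=1,2$.

\textbf{Step 4: conclusion.} First bound the minimum in (\ref{eq:DG}) by $1$. Young's inequality gives $Y(r)\le\frac12Y(r')+C(r'-r)^{-N}$. Since $Y(r_0)$ is finite, the iteration lemma shows that $Y(r_0/2)\le C$, uniformly in $A$.

Next bound the minimum by $Y(r')/A$. For $Y_j=Y(2^{-j-1}r_0)$, there are $\kappa,\delta>0$ such that
\[
Y_0\le C,\qquad Y_{j+1}\le CA^{-\kappa}2^{jN}Y_j^{1+\delta}.
\]
If $A$ is large enough, an induction gives $Y_j\le2^{-jN/\delta}Y_0$. Hence $Y(0)=0$, which means that $m=0$ in $D_0$.

In $D_0$ we have $Du=0$, so $u$ depends only on $t$, and $\Gamma=-V$. Thus $\zeta=u'(t)+V(x)$ in $D_0$. Since $\zeta\ge0$ up to the lateral boundary $|x|=\tau(t)$, we have $u'\ge-V(\tau)$ in the sense of measures on $\{\tau>0\}$. This is the announced bound on $\zeta$. Finally, a classical solution with $m>0$ on $\overline Q$ would be a weak solution, which is ruled out by uniqueness.
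\end{proof}

\begin{remark}
For a suitable $\tau$, the vacuum contains $(\delta,T)\times\{|x_1|<\frac12-\delta\}$, with $\delta>0$ as small as we wish. When $\beta=2$, or when $\beta<2$ and $d<q^*\beta^*$, Theorems \ref{th:quad} and \ref{th:sub} apply to this example. The density is then continuous and the problem has a free boundary, whose regularity we have not studied.
\end{remark}

\end{document}
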